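\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand\br{\mathbb R}\newcommand\bc{\mathbb C}\newcommand\bh{\mathbb H}
\newcommand\bF{\mathbb F}
\newcommand\g{\mathfrak g}\newcommand\h{\mathfrak h}\newcommand\m{\mathfrak m}
\newcommand\ag{\mathfrak a}\newcommand\q{\mathfrak q}\newcommand\sg{\mathfrak s}
\newcommand\so{\mathfrak{so}}\newcommand\su{\mathfrak{su}}
\newcommand\spg{\mathfrak{sp}}\newcommand\slg{\mathfrak{sl}}
\newcommand\ug{\mathfrak u}
\newcommand\cH{\mathcal H}\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}\newcommand\cQ{\mathcal Q}
\newcommand\sL{\mathsf L}\newcommand\sS{\mathsf S}
\newcommand\Spin{\mathrm{Spin}}\newcommand\ir{\mathrm i}
\newcommand\ve{\varepsilon}
\DeclareMathOperator\ad{ad}\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Tr{Tr}\DeclareMathOperator\trdeg{trdeg}
\def\<{\langle}\def\>{\rangle}

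\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{On top slot Killing tensors on Riemannian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Killing tensor field of rank $d$ is \emph{top slot} at a point if it vanishes there to order $d$. Matveev and Nikolayevsky described such fields on a symmetric space by $d+1$ linear equations for a constant tensor. We first prove that on every irreducible symmetric space, and for every $d$, two equations suffice, only one of which involves the curvature. We then determine the solutions. Unless the space is of type EIII or EVII, the top slot fields form the integral closure of the algebra generated by the Killing vector fields vanishing at the point. On EIII and EVII the transcendence degree is larger by exactly two, and the difference is accounted for by explicit fields of ranks $3$ and $4$.
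\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold, and let $\cH=\frac12g^{ij}p_ip_j$ be the Hamiltonian of its geodesic flow. We identify a symmetric contravariant tensor field $K$ of rank $d$ with a function on $T^*M$ which is a homogeneous polynomial of degree $d$ on each fibre. It is a \emph{Killing tensor field} if $\{\cH,K\}=0$. Polynomials in Killing vector fields are Killing, and are called \emph{decomposable}.

For symmetric spaces the following is known.
\begin{itemize}
\item All Killing tensor fields are decomposable on simply connected spaces of constant curvature~\cite{Tho}, on complex projective spaces~\cite{East} and on compact Lie groups~\cite{Jen,Nie}.
\item Indecomposable quadratic ones exist on $\bh P^n$, $n\ge3$, on the Cayley plane~\cite{MN1} and on $\mathrm E_6/\mathrm F_4$~\cite{EL}. See~\cite{DN} for all ranks on $\bh P^n$, and~\cite{MNN} for quadratic fields on the classical spaces.
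\item Jentsch~\cite{Jen} identified the algebra of Killing tensor fields with the normalisation of the algebra of decomposable ones, and found its generators.
\end{itemize}

A Killing tensor field of rank $d$ is \emph{top slot} at $o\in M$ if its $(d-1)$-jet at $o$ vanishes. This notion is due to Matveev and Nikolayevsky. In~\cite[Theorem~3]{MN2} they proved that on a compact irreducible symmetric space the quadratic top slot fields, taken at all points, span all quadratic Killing tensor fields, and are given by three linear equations. The spaces on which the spanning property persists in all ranks are determined in~\cite[Section~9]{Jen}. The present paper concerns the equations and their solutions.

By~\cite[Proposition~2]{MN2}, in normal coordinates $X$ at $o$ with momenta $P$, a top slot field has the form $K_d(X^d,P^d)$. Here $K_d$ is a constant tensor on $T_oM$, symmetric in its first $d$ and in its last $d$ arguments, and $X^d$ stands for $d$ copies of $X$. The Killing condition amounts to $d+1$ equations for $K_d$, of degrees $0,1,\dots,d$ in the curvature tensor $R$; the same system appears in the recent report~\cite{MNN}. On spaces of rank one it reduces to two equations~\cite[Corollary~3]{MN2}. We show that two equations are enough on spaces of every rank. Put $R_XP=R(P,X)X$.

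\begin{theorem}\label{t:two}
Let $M$ be a simply connected irreducible symmetric space of compact or noncompact type, and let $d\ge1$. The tensor field $K(X,P)=K_d(X^d,P^d)$ is Killing if and only if, for all $X,P\in T_oM$,
\begin{gather}
K_d(X^{d-1},P^{d+1})=0,\label{eq:one}\\
K_d(X^{d-1},R_X^2P,P^d)=K_d\big(X^d,\,R(X,P)R_XP+R(X,R_XP)P,\,P^{d-1}\big).\label{eq:two}
\end{gather}
Equivalently, $K$ Poisson commutes with $\|P\|^2$ and with $\|R_XP\|^2$.
\end{theorem}

\begin{remark}
Equation~\eqref{eq:one} holds for all polynomials in $X\wedge P$, so an equation involving $R$ is needed unless the curvature is constant. If $M$ has rank at least two, $\|R_XP\|^2$ cannot be replaced by $\<R_XP,P\>$, as the example $K=\|X\wedge P\|^2$ shows~\cite[Remark~2.7]{NN2}.
\end{remark}

Next we solve the equations. The top slot fields at $o$ span a subalgebra $\sL$ of the polynomial algebra $\br[X,P]$. It contains the algebra $\sS_o$ generated by the Killing vector fields which vanish at $o$. Recall that the spaces of types EIII and EVII are $\mathrm E_6/\Spin(10)\mathrm U(1)$, $\mathrm E_7/\mathrm E_6\mathrm U(1)$ and their duals.

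\begin{theorem}\label{t:sol}
Let $M$ be as in Theorem~\ref{t:two}.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item\label{it:a} If $M$ is not of type \emph{EIII} or \emph{EVII}, then $\sL$ is the integral closure of $\sS_o$ in $\br[X,P]$, and is a finitely generated $\sS_o$-module.
\item\label{it:b} If $M$ is of type \emph{EIII} or \emph{EVII}, then the fields $\Theta_3,\Theta_4$ of ranks $3$ and $4$ given by~\eqref{eq:Theta} are top slot and algebraically independent over $\sS_o$. The algebra $\sL$ consists of all elements of $\br[X,P]$ which are algebraic over $\sS_o[\Theta_3,\Theta_4]$.
\end{enumerate}
\end{theorem}

The closest earlier result is~\cite[Theorem~2.1]{Jen}, by which every Killing tensor field is integral over the algebra generated by \emph{all} Killing vector fields. Assertion~\eqref{it:b} shows that integrality over $\sS_o$ is a different matter. Indecomposable cubic fields on EIII and EVII already appear in~\cite{Jen}, and special cases of Theorem~\ref{t:sol} may be implicit in the spanning results there. For Lie groups, assertion~\eqref{it:a} is an analogue of a transitivity theorem of Pickrell and Xia for the fibres of the commutator map~\cite{PX}. We do not list generators of the closures in Theorem~\ref{t:sol}, and we do not decide whether $\sL$ is finitely generated in case~\eqref{it:b}.

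\section{Preliminaries}

\subsection{Killing tensor fields}

Put $\cH_m=\<(-R_X)^mP,P\>$ for $m\ge0$. We use the following results.
\begin{enumerate}[label={Fact \arabic*.},ref=\arabic*]
\item\label{f:top} In normal coordinates $\cH=\sum_m c_m\cH_m$, where $\sum_m c_mt^{2m}=t^2/(2\sinh^2t)$ and all $c_m\ne0$. The top slot fields of rank $d$ are the polynomials of bidegree $(d,d)$ in $(X,P)$ which commute with all the $\cH_m$ \cite[Propositions~1 and~2]{MN2}.
\item\label{f:ext} A Killing tensor field on a connected open subset of $M$ extends to $M$ \cite[Lemma~1]{MN2}.
\item\label{f:grass} On a real Grassmannian and on its dual, every quadratic top slot field lies in $\sS_o$ (\cite{NN1} and \cite[Remark~3]{MN2}).
\item\label{f:knop} Let $N$ be an affine homogeneous variety of a connected complex reductive group. The Poisson centraliser of the invariants in $\bc[T^*N]$ is a finitely generated module over the algebra generated by the components of the moment map (\cite[Theorem~9.4]{Kno}; see also \cite[Lemma~3.3]{Jen}).
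\end{enumerate}

A function algebraic over a family of functions commuting with $\phi$ itself commutes with $\phi$. Applying this to the $\cH_m$ and to $\<X,P\>$, we see that $\sL$ is algebraically closed in $\br[X,P]$. Also, $\partial_P\cH_2=2R_X^2P$ and $\partial_X\cH_2=2R(X,P)R_XP+2R(X,R_XP)P$. Hence~\eqref{eq:one} and~\eqref{eq:two} say that $\{\cH_0,K\}=\{\cH_2,K\}=0$, and they are necessary by Fact~\ref{f:top}.

\subsection{Symmetric spaces}

We refer to~\cite{Hel} and~\cite[Appendix~C]{Kna}. Neither $\sL$ nor $\sS_o$ changes when $R$ is replaced by $-R$, so we take $M=G/H$ to be of noncompact type, with $G$ the adjoint group. Let $\g=\h\oplus\m$ be the Cartan decomposition, $\theta$ the Cartan involution, and $B$ the invariant form on $\g$ which extends the metric on $\m=T_oM$. We use the inner product $-B(\cdot,\theta\,\cdot)$ on $\g$. Then $\cH_m=\|\ad_X^mP\|^2$, and $\sS_o$ is generated by the components of $[X,P]$.

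Let $\ag\subset\m$ be a Cartan subspace, $r=\dim\ag$, and let $\Sigma$ be the restricted root system, with root spaces $\g_\alpha$ of dimensions $m_\alpha$. Let $Z$ be the centraliser of $\ag$ in $H$, and $\h_0$ its Lie algebra. Put $\h_\alpha=\h_{-\alpha}=\{E+\theta E: E\in\g_\alpha\}$. Then
\[
\h=\h_0\oplus\q,\qquad \q=\bigoplus\nolimits_{\alpha\in\Sigma^+}\h_\alpha,\qquad [\h_\alpha,\h_\gamma]\subset\h_{\alpha+\gamma}+\h_{\alpha-\gamma}.
\]
For $L\in\q$ with components $L_\alpha$, put $\ell_\alpha=\|L_\alpha\|^2$. Roots are written in the standard coordinates $\epsilon_i$.

Let $r\ge2$. The system $\Sigma$ is nonreduced exactly for $\su(r,r+k)$ and $\spg(r,r+k)$ with $k\ge1$, for $\so^*(4r+2)$, and for EIII. If $\Sigma$ is reduced and some multiplicity exceeds $2$, then $\g$ is in the following table, where $m_l,m_s$ are the multiplicities of the long and the short roots.
\[
\begin{array}{c|c|c|c}
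\g&\Sigma&m_l,\,m_s&\h_0\\\hline
\so(r,r+k)&B_r&1,\,k&\so(k)\\
\slg(r+1,\bh)&A_r&4&\spg(1)^{r+1}\\
\so^*(4r)&C_r&1,\,4&\spg(1)^r\\
\mathrm{EVI}&F_4&1,\,4&\spg(1)^3\\
\spg(r,r)&C_r&3,\,4&\spg(1)^r\\
\mathrm{EIV}&A_2&8&\so(8)\\
\mathrm{EVII}&C_3&1,\,8&\so(8)\\
\mathrm{EIX}&F_4&1,\,8&\so(8)
\end{array}
\]

\section{Top slot Killing tensor fields in polar coordinates}\label{s:polar}

Let $\ag_+$ be the open Weyl chamber. The set of regular elements of $\m$ is $\ag_+\times H/Z$, and $T^*(H/Z)=H\times_Z\q$. The corresponding coordinates on the cotangent bundle, familiar from the theory of Calogero--Moser systems~\cite{OP}, are
\[
X=\Ad_hx,\qquad P=\Ad_h(p+\ad_x^{-1}L),\qquad [X,P]=\Ad_hL,
\]
where $x\in\ag_+$, $p\in\ag$, $h\in H$, $L\in\q$ and $\ad_x^{-1}L\perp\ag$. We have
\begin{equation}\label{eq:Hm}
\cH_0=\|p\|^2+\sum_{\alpha\in\Sigma^+}\frac{\ell_\alpha}{\alpha(x)^2},\qquad
\cH_m=\sum_{\alpha\in\Sigma^+}\alpha(x)^{2m-2}\ell_\alpha\quad(m\ge1).
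\end{equation}
The Poisson bracket is the sum of the bracket $\{\cdot,\cdot\}_\ag$ in $(x,p)$ and the bracket $\{\cdot,\cdot\}_\q$ of $T^*(H/Z)$. The $H$-invariant functions on $T^*(H/Z)$ are the $Z$-invariant functions on $\q$. For them, up to an overall sign which plays no role,
\begin{equation}\label{eq:LP}
\{\phi,\psi\}_\q=\<L,[\nabla\phi,\nabla\psi]\>,
\end{equation}
and any $Z$-invariant extensions to $\h$ may be used. They all commute with $\|L\|^2$. The Hamiltonian vector field of $\ell_\alpha$ is a constant multiple of $\dot h=hL_\alpha$, $\dot L=[L,L_\alpha]$.

\begin{proposition}\label{p:polar}
{\ }
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item\label{it:pa} If $K$ commutes with $\cH_0$ and $\cH_2$ and does not depend on $p$, then it does not depend on $x$ and commutes with every $\ell_\alpha$.
\item\label{it:pb} A smooth function on $T^*(H/Z)$ which is a homogeneous polynomial of degree $d$ on the fibres and commutes with every $\ell_\alpha$ defines a top slot field of rank $d$.
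\end{enumerate}
\end{proposition}
\begin{proof}
For~\eqref{it:pa}, separate the powers of $p$ in $\{K,\cH_0\}=0$. This gives $\partial_xK=0$ and $\sum_\alpha\alpha(x)^{-2}\{K,\ell_\alpha\}=0$. Comparing poles, we see that $K$ commutes with $\ell_\alpha+\frac14\ell_{2\alpha}$ for every indivisible $\alpha$. This is enough if $\Sigma$ is reduced. For $BC_r$, the equation $\{K,\cH_2\}=0$ now reads $\sum_i\epsilon_i(x)^2\{K,\ell_{\epsilon_i}+4\ell_{2\epsilon_i}\}=0$, which gives the rest.

For~\eqref{it:pb}, the function commutes with $\cH=\frac12(\|p\|^2+\sum_\alpha\ell_\alpha/\sinh^2\alpha(x))$, and so extends to $M$ by Fact~\ref{f:ext}. The extension is smooth and homogeneous of degree $d$ in $X$, hence top slot.
\end{proof}

We will repeatedly pass to lowest order terms, in the spirit of Ziglin's lemma~\cite{Zig}. For $\Psi\subset\Sigma^+$ write
\[
L=e+v,\qquad e\in\q_\Psi=\bigoplus\nolimits_{\alpha\in\Psi}\h_\alpha,\qquad v\in U=\bigoplus\nolimits_{\gamma\in\Sigma^+\setminus\Psi}\h_\gamma .
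\]
Let $\Omega:U\to U$ be $\ad_e$ followed by the orthogonal projection to $U$, and put $\{\phi,\psi\}_e=\<\Omega\nabla_v\phi,\nabla_v\psi\>$. If the expansions in $v$ of invariant polynomials $\phi,\psi$ start with terms $\phi_i,\psi_j$ of degrees $i,j$, then by~\eqref{eq:LP}
\begin{equation}\label{eq:low}
\{\phi,\psi\}_\q=\{\phi_i,\psi_j\}_e+O(\|v\|^{i+j-1}).
\end{equation}

\section{Two equations. Proof of Theorem~\ref{t:two}}

By Proposition~\ref{p:polar}, it suffices to show that a solution of~\eqref{eq:one} and~\eqref{eq:two} does not depend on $p$. We first recover $x$ from the frequencies of small oscillations near one root space, and then use a positivity argument.

For $y,z\in\ag$ put $Q_{yz}=\sum_{\alpha\in\Sigma^+}\alpha(y)\alpha(z)\ell_\alpha$. Let $\cB$ be the algebra of polynomials in $(x,p,L)$ generated by $\|L\|^2$, $Q_{xx}$, $Q_{xp}$ and $Q_{pp}$ under multiplication and $\{\cdot,\cdot\}_\q$.

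Suppose $r\ge2$. Let $\beta$ be a long positive root if $\Sigma$ is reduced, and let $\beta=\epsilon_1-\epsilon_2$ if $\Sigma=BC_r$. Then neither $2\beta$ nor $\beta/2$ is a root, and $\ag^*$ is spanned by $\beta$ and the roots lying in $\beta$-strings of length two. For $BC_r$ this is immediate. In the reduced case these are the roots not orthogonal to $\beta$, which span $\ag^*$ by irreducibility. Take $\Psi=\{\beta\}$, and let $\cB^{\rm low}$ be the span of the lowest terms in $v$ of the elements of $\cB$. This algebra is graded by the degree in $e$ and by the degree in $v$.

\begin{lemma}\label{l:alg}
The coordinates of $x$ are algebraic over $\cB^{\rm low}$.
\end{lemma}
\begin{proof}
The lowest terms of $\|L\|^2$ and $Q_{xx}$ are $\ell_\beta$ and $\beta(x)^2\ell_\beta$, so $\beta(x)$ is algebraic. Put
\[
\tilde Q_y=Q_{yy}-\beta(y)^2\|L\|^2=\sum\nolimits_{\gamma\ne\beta}(\gamma(y)^2-\beta(y)^2)\ell_\gamma,
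\]
a quadratic form in $v$. Let $D=\{\tilde Q_x,\cdot\}_e$ and $q_j=D^{2j+1}\tilde Q_p$ for $j\ge0$. Since $\|L\|^2$ is central, \eqref{eq:low} gives $q_j\in\cB^{\rm low}$.

The sequence $(q_j)$ satisfies the linear recurrence given by the characteristic polynomial of $D^2$ on quadratic forms. Let $\Pi$ be the monic polynomial of its shortest recurrence over the field $\br(x,p,e,v)$. The coefficients of $\Pi$ are the unique solution of a linear system with entries $q_j$, so they lie in the fraction field of $\cB^{\rm low}$. They do not depend on $v$, since $\Pi$ divides the characteristic polynomial.

Let $\{\gamma,\gamma'=\gamma+\beta\}$ be a $\beta$-string. By the representation theory of $\slg(2)$, the operator $\Omega$ interchanges $\h_\gamma$ and $\h_{\gamma'}$, and $\Omega^2=-c\,\ell_\beta$ on their sum, with $c>0$. So $\tau=\{\ell_\gamma,\ell_{\gamma'}\}_e$ is nonzero, and
\[
\{\ell_\gamma,\tau\}_e=8c\,\ell_\beta\ell_\gamma,\qquad \{\ell_{\gamma'},\tau\}_e=-8c\,\ell_\beta\ell_{\gamma'}.
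\]
The quadratic forms $a=\gamma^2-\beta^2$ and $b=\gamma'^2-\beta^2$ on $\ag$ are not proportional, and the restriction of $q_j$ to $\h_\gamma\oplus\h_{\gamma'}$ is
\[
\lambda^j\,\big(a(x)b(p)-a(p)b(x)\big)\,\tau,\qquad \lambda=-16c\,\ell_\beta\,a(x)b(x).
\]
Hence $\Pi(\lambda)=0$. It follows that $a(x)b(x)$, and then $\gamma(x)$, is algebraic over $\cB^{\rm low}$. These roots $\gamma$ span $\ag^*$ together with $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Let $K\ne0$ have bidegree $(d,d)$ and commute with $\cH_0$ and $\cH_2$. For the action of $\mathrm{SL}(2)$ on pairs $(X,P)$, it is a highest weight vector of weight zero, hence an invariant. In particular $\{\|X\|^2,K\}=0$. For $r=1$ this says that $K$ does not depend on $p$, so let $r\ge2$.

Suppose that $K$ has degree $k>0$ in $p$. Replacing $K$ by the average of $K^2$ over $H$, and $k$ by $2k$, we may assume that $K$ is $H$-invariant and that its part $F(x,p,L)\ne0$ of degree $k$ in $p$ is nonnegative. Since $K$ is homogeneous in $(p,L)$, $F$ is also its lowest term in $L$.

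\emph{Step 1: an integral identity.} Let $\mathbb S$ be the unit sphere of $\q$. We claim that
\begin{equation}\label{eq:int}
\int_{\mathbb S}\{F,\phi\}_\ag\,dL=0\qquad\text{for all }\phi\in\cB\text{ and all }(x,p)\in\ag_+\times\ag .
\end{equation}
Let $I$ be an $H$-invariant polynomial commuting with $K$. For fixed $(x,p)$, the flow of $K$ on $T^*(H/Z)$ preserves $\|L\|$ and the Liouville measure. So $\{K,I\}_\q$, and therefore $\{K,I\}_\ag$, has integral zero over each sphere $\|L\|=t$. The lowest power of $t$ gives~\eqref{eq:int} with $\phi$ the lowest term of $I$ in $L$.

The span of such lowest terms is an algebra. It is closed under $\{\cdot,\cdot\}_\q$, because this bracket lowers the degree in $L$ and $\{\cdot,\cdot\}_\ag$ does not. It contains $\|L\|^2$. By $\mathrm{SL}(2)$-invariance, $K$ commutes with $\cH_2(X+tP,P)=\|[X+tP,[X,P]]\|^2$, whose lowest term is $Q_{xx}+2tQ_{xp}+t^2Q_{pp}$. This proves~\eqref{eq:int}. By $C^1$ approximation with polynomials, \eqref{eq:int} also holds for every smooth function $\phi$ of finitely many elements of $\cB$.

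\emph{Step 2: a test function.} Let $F_m\ge0$ be the lowest term of $F$ in $v$, of degree $m$. Let $x_1,\dots,x_r$ be orthonormal coordinates of $x$. By Lemma~\ref{l:alg} there are nontrivial relations $\sum_jc_{ij}x_i^j=0$ in which, for each $i$, the $c_{ij}\in\cB^{\rm low}$ have the same bidegree in $(e,v)$. Choose them of least degree in $x_i$. Then $w_i=\sum_jjc_{ij}x_i^{j-1}\ne0$. Put $w=\prod_iw_i^2$, and choose $C_{ij}\in\cB$ with lowest terms $c_{ij}$ (with $C_{ij}=0$ if $c_{ij}=0$).

Fix a point $(x^0,p^0)$ at which $wF_m$ is a nonzero polynomial in $L$, and at which the ratios $\alpha(p^0)/\alpha(x^0)$ are different for nonproportional roots. Define elements of $\cB$ by
\[
C_i=\sum_jC_{ij}(x_i^0)^j,\quad C_i'=\sum_jjC_{ij}(x_i^0)^{j-1},\quad
N=\sum_ip_i^0\,C_iC_i'\prod_{l\ne i}(C_l')^2 .
\]
Let $n$ be the degree of $w$ in $v$. Then $N=N_n+O(\|v\|^{n+1})$ with $N_n$ of degree $n$. At $(x^0,p^0)$, the function $\sum_jc_{ij}(x^0_i)^j$ vanishes for all $L$, and its differential in $(x,p)$ is $-w_i\,dx_i$. At that point, therefore,
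\begin{equation}\label{eq:N}
N_n=0,\qquad \{F_m,N_n\}_\ag=w\,\<p^0,\partial_pF_m\>=k\,wF_m .
\end{equation}

\emph{Step 3: localisation.} Consider
\[
\Delta=Q_{xx}Q_{pp}-Q_{xp}^2=\tfrac12\sum\nolimits_{\alpha,\gamma\in\Sigma^+}\big(\alpha(x)\gamma(p)-\alpha(p)\gamma(x)\big)^2\ell_\alpha\ell_\gamma .
\]
At $(x^0,p^0)$, its zero set in $\mathbb S$ is the union of the unit spheres of the spaces $\h_\alpha\oplus\h_{2\alpha}$, with $\alpha$ indivisible. On such a sphere $Q_{xp}/Q_{xx}=\alpha(p^0)/\alpha(x^0)$. So there is a smooth function $\chi$ of $Q_{xp}/Q_{xx}$ which equals $1$ near the sphere of $\h_\beta$ and $0$ near the others. The lowest term $\Delta_2$ of $\Delta$ is a quadratic form in $v$, positive definite at $(x^0,p^0)$ for $e\ne0$.

Take a smooth $\rho\ge0$ of compact support with $\rho(0)>0$, and apply~\eqref{eq:int} at $(x^0,p^0)$ to $\phi=N\chi\,\rho(\Delta/\ve^2)$. For small $\ve$ the integrand is supported in a region $\|v\|=O(\ve)$, on which $\chi=1$. There the derivatives in $(x,p)$ of $\rho(\Delta/\ve^2)$ are bounded, those of $F$ are $O(\ve^m)$, and $N=O(\ve^{n+1})$ by~\eqref{eq:N}. Rescale $v$ by $\ve$, divide by $\ve^{m+n+\dim U}$ and let $\ve\to0$. By~\eqref{eq:N} we get
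\[
k\int_{\|e\|=1}\int_U\rho(\Delta_2)\,wF_m\,dv\,de=0 .
\]
But $wF_m$ is a nonzero nonnegative polynomial, homogeneous in $e$ and in $v$. This contradiction shows that $K$ does not depend on $p$.
\end{proof}

\section{Invariant integrals. Proof of Theorem~\ref{t:sol}(\ref{it:a})}

We now know that $\sL$ is the algebra of fibrewise polynomial functions on $T^*(H/Z)$ which commute with the Poisson algebra $\cA$ generated by the $\ell_\alpha$. Let $c$ be the cohomogeneity of $Z$ on $\q$, that is, the transcendence degree of $\br[\q]^Z$, and put $\delta=c-\trdeg\cA\ge0$.

\begin{proposition}\label{p:delta}
We have $\delta\le2$ for \emph{EIII} and \emph{EVII}, and $\delta=0$ for all other irreducible symmetric spaces.
\end{proposition}

For $\Psi\subset\Sigma^+$ and $e\in\q_\Psi$, take the lowest terms in $v$ of the elements of $\cA$ and evaluate them at $e$. They span an algebra $\cA_e$ of polynomials on $U$. It contains the $\ell_\gamma$ with $\gamma\notin\Psi$, and is closed under $\{\cdot,\cdot\}_e$ by~\eqref{eq:low}. Polynomials with algebraically independent lowest terms are algebraically independent, and the rank of a Jacobian matrix can only drop at a special $e$. Hence $\trdeg\cA\ge\trdeg(\cA|_{\q_\Psi})+\trdeg\cA_e$ for \emph{every} $e$.

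Call $\Psi$ \emph{good} if $\trdeg(\cA|_{\q_\Psi})$ is the cohomogeneity of $Z$ on $\q_\Psi$. Let $Z_*$ be the identity component of a principal isotropy group of that action, and $c_U$ the cohomogeneity of $Z_*$ on $U$. For good $\Psi$ we get
\begin{equation}\label{eq:delta}
\delta\le c_U-\trdeg\cA_e\qquad\text{for every }e\in\q_\Psi .
\end{equation}

Suppose that $\Psi$ consists of the positive roots in the kernel of a homomorphism from the root lattice to $\{\pm1\}$. Then $v\mapsto-v$ is induced by an automorphism of $\h$, so the elements of $\cA$ are even in $v$, and restriction to $\q_\Psi$ preserves their brackets. Such a set $\Psi$ is therefore good if $\delta=0$ for the simple ideals of the subalgebra $\g'$ generated by the $\g_{\pm\alpha}$, $\alpha\in\Psi$.

Let $\cQ$ be the space of symmetric operators $T$ on $U$ with $\<Tv,v\>\in\cA_e$. It contains the projections $\pi_\gamma$ onto the spaces $\h_\gamma\subset U$, and is closed under $[T,T']_\Omega=T\Omega T'-T'\Omega T$.

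\begin{lemma}\label{l:jordan}
Let $U_1,U_2\subset U$ be mutually orthogonal sums of root spaces, with $\Omega U_i\perp U_i$. Suppose that the block $Y:U_2\to U_1$ of $\Omega$ is invertible. Let $\cQ_i$ consist of the elements of $\cQ$ which vanish on $U_i^\perp$. Then $\cQ_1$ is a Jordan algebra, and contains $Y\pi_\gamma Y^*$ for $\h_\gamma\subset U_2$. Moreover, if $v_i$ is the component of $v$ in $U_i$ and $v_2'=(Y^*)^{-1}v_2$, then
\[
\<Tv_1,v_1\>,\ \<Tv_2',v_2'\>,\ \<Tv_1,T'v_2'\>\in\cA_e\qquad\text{for }T,T'\in\cQ_1 .
\]
\end{lemma}
\begin{proof}
For $T\in\cQ_1$ and $S\in\cQ_2$ we have $[T,S]_\Omega=TYS+SY^*T$. Its brackets with $T$ and $S$ give $TYSY^*T\in\cQ_1$ and $SY^*TYS\in\cQ_2$. Taking $T$ or $S$ to be the identity and comparing dimensions, we get $Y\cQ_2Y^*=\cQ_1$. So $T\cQ_1T\subset\cQ_1$, and polarisation at the identity shows that $\cQ_1$ is a Jordan algebra. The three forms come from $T$, $S$ and $[T,S]_\Omega$ with $S\in Y^{-1}\cQ_1(Y^*)^{-1}$.
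\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:delta}]
If $r=1$, the orbits of $Z$ are open in the products of spheres in $\h_\alpha$ and $\h_{2\alpha}$, and so $\delta=0$. Let $r\ge2$.

\smallskip
\emph{Reduced root systems, except for EVII and EIX.} Let $\Psi$ be the set of simple roots, and let $e=\sum_{\alpha\in\Psi}(E_\alpha+\theta E_\alpha)$ be generic. By Serre's theorem, the $E_\alpha$ and $\theta E_\alpha$ generate a split subalgebra $\sg\supset\ag$ with root system $\Sigma$; this is the subalgebra of Kostant and Rallis~\cite{KR}. The principal $\slg(2)$ of $\sg$ shows that $\ad_{\sum E_\alpha}$ maps $\ag\oplus\h_0$ onto $\bigoplus_{\alpha\in\Psi}\g_\alpha$. Hence $Z$ has cohomogeneity $r$ on $\q_\Psi$, the set $\Psi$ is good, and
\begin{equation}\label{eq:Z}
\dim Z_*=\dim\h_0-\sum\nolimits_{\alpha\in\Psi}(m_\alpha-1).
\end{equation}

Up to trivial summands, the $\sg$-module $\g$ is $\sg\oplus(V_1\otimes W_1)\oplus(V_2\otimes W_2)$. Here the highest weights of $V_1$ and $V_2$ are the highest root and the highest short root, and $W_1,W_2$ are Euclidean multiplicity spaces of dimensions $m_l-1$ and $m_s-m_l$ ($W_2=0$ if there is one root length). Nonzero weights of $V_i$ have multiplicity one. So the component of $v$ in $\h_\gamma$ consists of a coordinate $t_\gamma$ along $\sg$ and of vectors $v^i_\gamma\in W_i$, with $v_\gamma^2=0$ for long $\gamma$.

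If $\gamma=\alpha+\alpha'$ with $\alpha,\alpha'$ simple, then $\{\ell_\alpha,\ell_{\alpha'}\}_\q$ evaluated at $e$ is a nonzero multiple of $t_\gamma$. If $\gamma=\gamma'+\alpha$ with $\alpha$ simple and $\gamma'\in\Sigma^+\setminus\Psi$, the same is true of $\{t_{\gamma'},\ell_\gamma\}_e$. So all $t_\gamma$ lie in $\cA_e$. Put $g^i_{ab}=\<v^i_a,v^i_b\>$. Then $g^1_{\gamma\gamma}+g^2_{\gamma\gamma}=\ell_\gamma-t_\gamma^2\in\cA_e$. Forms with different upper indices commute, and
\begin{equation}\label{eq:gram}
\{g^i_{ab},g^i_{\gamma\gamma}\}_e=\omega^i_{a\gamma}\,g^i_{b\gamma}+\omega^i_{b\gamma}\,g^i_{a\gamma},
\end{equation}
where the constant $\omega^i_{a\gamma}$ is nonzero exactly when the weights $a,\gamma$ of $V_i$ differ by a simple root. This relation makes the positive nonsimple weights of $V_i$ a connected graph, since each of them can be raised to the highest weight.

For the highest root $a$ we have $g^1_{aa}\in\cA_e$. If $g^1_{aa}\in\cA_e$ and $\gamma$ is adjacent to $a$, two brackets with $g^1_{\gamma\gamma}+g^2_{\gamma\gamma}$ give $g^1_{\gamma\gamma}\in\cA_e$. Hence all $g^i_{\gamma\gamma}$ lie in $\cA_e$. By~\eqref{eq:gram} and induction on the distance in the graph, so do all $g^i_{ab}$. Thus $\cA_e$ separates the orbits of $\mathrm O(W_1)\times\mathrm O(W_2)$ on $U$.

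The group $Z_*$ centralises $\sg$ and embeds in $\mathrm O(W_1)\times\mathrm O(W_2)$, so $\delta=0$ if their dimensions agree. If all $m_\alpha\le2$, both dimensions are zero. For the first five rows of the table, \eqref{eq:Z} gives $\dim\so(k-1)$, $3$, $3$, $3$, $1$, as required. For EIV we have $U=\br\oplus\br^7$ and $Z_*=\mathrm G_2$, so $c_U=2$ and again $\delta=0$.

\smallskip
\emph{EIX.} Let $\Psi$ be the positive part of $B_4\subset F_4$. It is good, as $\g'=\so(4,12)$. Let $U_1$ and $U_2$ be the sums of the $\h_\gamma$, $\gamma=\frac12(\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\epsilon_4)$, with an even and an odd number of minus signs. As $\so(8)$-modules, the $\h_{\epsilon_i}$ are vector modules, and $U_1,U_2$ are sums of four copies of the two half-spin modules. Take $e=\sum y_i$ with generic $y_i\in\h_{\epsilon_i}\cong\br^8$.

The block of $Y$ between two roots which, up to sign, differ in the $i$-th coordinate is a nonzero multiple of Clifford multiplication by $y_i$. So $Y$ is invertible when only $y_1$ is nonzero, and hence generically. Since $\cQ_1$ contains the $\pi_a$, it is the sum of its blocks. Its off-diagonal blocks $\cQ_{ab}\subset\operatorname{End}\br^8$ satisfy $\cQ_{ab}\cQ_{b\gamma}\subset\cQ_{a\gamma}$ for distinct $a,b,\gamma$. If $a,b$ differ in the coordinates $i,j$, Lemma~\ref{l:jordan} gives $y_iy_j,\,y_jy_i\in\cQ_{ab}$, and their sum is a nonzero scalar. So all the $\cQ_{ab}$ coincide and form an algebra. It contains the even Clifford algebra $\bh\oplus\bh$ of the span of the $y_i$.

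That algebra acts on $\br^8=\bh\oplus\bh$ on the left, and $Z_*$ acts as $\mathrm{Sp}(1)\times\mathrm{Sp}(1)$ on the right. In each of the two summands, $v_1$ and $v_2'$ give quaternions $z_a$ and $z'_a$. By Lemma~\ref{l:jordan}, $\cA_e$ contains the components of $z_a\bar z_b$ and $z'_a\bar z_b$ for $a\ne b$. These determine a generic $v$ up to $Z_*$, so $\delta=0$.

\smallskip
\emph{EVII.} Let $\Psi=\{\epsilon_1\pm\epsilon_2,2\epsilon_1,2\epsilon_2,2\epsilon_3\}$. It is good, as $\g'=\so(2,10)\oplus\slg(2,\br)$. Put $U_i=\h_{\epsilon_i+\epsilon_3}\oplus\h_{\epsilon_i-\epsilon_3}$, and take $e=y_++y_-$ with generic $y_\pm\in\h_{\epsilon_1\pm\epsilon_2}\cong\br^8$. As above, $Y$ is invertible, and the off-diagonal block of $\cQ_1$ contains $y_+y_-$ and $y_-y_+$. These span the algebra $\bc$ acting on the half-spin module $\bc^4$, so $\cQ_1$ contains all Hermitian $2\times2$ matrices. Products of two such matrices span a real space of dimension $7$. So Lemma~\ref{l:jordan} gives $4+4+7=15$ linearly independent combinations of the Hermitian products of four vectors in $\bc^4$, and these are algebraically independent. The group $Z_*$ acts as $\mathrm{SU}(4)$, so $c_U=32-15=17$ and $\delta\le2$.

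\smallskip
In the remaining cases $\Sigma=BC_r$. Let $\Psi$ be the positive part of $C_r$, so that $U=\bigoplus_i\h_{\epsilon_i}$. It is good, as $\g'$ is $\su(r,r)$, $\spg(r,r)$, $\so^*(4r)$ or $\so(2,8)$.

\smallskip
\emph{The algebras $\su(r,r+k)$ and $\spg(r,r+k)$.} Let $\bF=\bc$ or $\bh$, respectively. Then $U$ is the space of $r\times k$ matrices over $\bF$, and $Z_*$ induces all right multiplications by $\mathrm U(k,\bF)$. The $\pi_{\epsilon_a}$ are the left multiplications by the matrix units $E_{aa}$, and $\Omega$ can be the left multiplication by any skew-Hermitian matrix. Take $\Omega_{11}=\ir$ and $\Omega_{1a}=-\Omega_{a1}=1$ for $a>1$. If $\bF=\bh$, take also $\Omega_{aa}=\mathrm j$ for $a>1$. Let the other entries be zero. Put $\sigma_{ab}(z)=zE_{ab}+\bar zE_{ba}$. For distinct $a,b>1$ we have, modulo real diagonal matrices,
\begin{alignat*}{2}
[E_{11},E_{aa}]_\Omega&=\sigma_{1a}(1),&\qquad [E_{11},\sigma_{1a}(z)]_\Omega&\equiv\sigma_{1a}(\ir z),\\
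[\sigma_{1a}(z),E_{aa}]_\Omega&\equiv\sigma_{1a}(z\Omega_{aa}),& [E_{bb},\sigma_{1a}(z)]_\Omega&=-\sigma_{ba}(z).
\end{alignat*}
So $\cQ$ contains all Hermitian matrices. Their forms separate the orbits of $\mathrm U(k,\bF)$, and $\delta=0$.

\smallskip
\emph{The algebra $\so^*(4r+2)$.} Here $\h=\ug(2r+1)$, $\h_0=\su(2)^r\oplus\ug(1)$ and $U=(\bc^2)^r$. The group $Z_*$ contains the scalars $\mathrm U(1)$, and $\Omega$ can be any skew-Hermitian matrix with zero diagonal $2\times2$ blocks. Choose the blocks $Y_a=\Omega_{1a}$ real and generic, and apply Lemma~\ref{l:jordan} to each pair $\h_{\epsilon_1},\h_{\epsilon_a}$.

If $r\ge3$, then $1$, $Y_2Y_2^*$ and $Y_3Y_3^*$ span the real symmetric $2\times2$ matrices. Regard the $2r$ coordinates of $v$ as vectors in $\bc=\br^2$. Then $\cA_e$ contains the inner products of the first two with all of them, so $\trdeg\cA_e\ge4r-1\ge c_U$. If $r=2$, the two spectral projections of $Y_2Y_2^*$ give six independent forms. In this case $Z_*$ is a $2$-torus acting on $U$ with finite kernel, so $c_U=6$. In both cases $\delta=0$.

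\smallskip
\emph{EIII.} Here $\h_0=\so(6)\oplus\ug(1)$, and $\h_{\epsilon_1},\h_{\epsilon_2}$ are the two half-spin modules $\bc^4$. The line $\h_{2\epsilon_i}$ acts on $\h_{\epsilon_i}$ by imaginary scalars. The space $\h_{\epsilon_1+\epsilon_2}\oplus\h_{\epsilon_1-\epsilon_2}\cong\bc^6$ acts by Clifford multiplication $\h_{\epsilon_2}\to\h_{\epsilon_1}$, which generically has two singular values $s_1\ne s_2$, each of multiplicity two. So we can choose $e$ with
\[
\Omega=\bigoplus_{k=1,2}\begin{pmatrix}\ir&s_k\\-s_k&\ir\end{pmatrix}\otimes\mathrm{id}_{\bc^2},\qquad s_k\ne0,1 .
\]
The map $T\mapsto T\Omega$ takes $[\cdot,\cdot]_\Omega$ to the commutator. In each summand, the $2\times2$ matrices $\pi_{\epsilon_1}\Omega$ and $\pi_{\epsilon_2}\Omega$ have trace $\ir$ and no common eigenvector, and their product has trace $-s_k^2$. As $s_1\ne s_2$, Goursat's lemma shows that the complex Lie algebra they generate contains $\slg(2)\oplus\slg(2)$. The traces are nonzero, so its dimension is at least $7$. Thus $\cA_e$ contains $7$ linearly independent combinations of the eight real Gram entries of two pairs of vectors in $\bc^2$, and $\trdeg\cA_e\ge7$. The group $Z_*$ is locally $\mathrm{SU}(2)^2\times\mathrm U(1)$, and its generic stabiliser on these two pairs is finite. So $c_U=16-7=9$ and $\delta\le2$.
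\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sol}\eqref{it:a}]
Since $\delta=0$, every element of $\br[\q]^Z$ is algebraic over $\cA$, and so commutes with $\sL$. Apply Fact~\ref{f:knop} to the complexification of $H/Z$, whose moment map is $\Ad_hL=[X,P]$. It shows that $\sL$ is a finitely generated $\sS_o$-module. Being algebraically closed in $\br[X,P]$, it is the integral closure of $\sS_o$.
\end{proof}

\section{Proof of Theorem~\ref{t:sol}(\ref{it:b})}

The rank of the moment map on $T^*(H/Z)$ is the dimension of a principal orbit, so $\trdeg\sS_o=2\dim\q-c$. Since $\sL$ commutes with $\cA$, Proposition~\ref{p:delta} gives
\[
\trdeg\sL\le2\dim\q-\trdeg\cA\le\trdeg\sS_o+2 .
\]
It therefore suffices to find $H$-invariant $\Theta_3,\Theta_4\in\sL$ with $\{\Theta_3,\Theta_4\}\ne0$. Indeed, both commute with $\sS_o$, so neither is algebraic over the algebra generated by $\sS_o$ and the other.

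\smallskip
\emph{Construction.} Let $M$ be Hermitian, with complex structure $J=\ad_\zeta|_\m$, where $\zeta$ is central in $\h$. The quartic $f(Y)=\frac14B([Y,JY],[Y,JY])$ on $\m$ is $H$-invariant, so $[Y,\nabla f(Y)]=0$. Its differential is $df_Y(V)=B([Y,JY],[Y,JV])$. The geodesic flow on $G\times_H\m$ is $[g,Y]\mapsto[g\exp(tY),Y]$, so it preserves $f(Y)$, $\mu=\Ad_gY$ and $\nu=\Ad_g\nabla f(Y)$. Write $\mu=\mu_\h+\mu_\m$, and define the $H$-invariant Killing tensor fields
\begin{equation}\label{eq:Theta}
\Theta_3=B(\zeta,\nu)-B([\mu_\m,J\mu_\m],\mu_\h),\qquad
\Theta_4=f(\mu_\m)-f(Y)+\tfrac12B(\mu_\h,\nu).
\end{equation}
For $g=\exp X$ we have $\mu_\h=\sinh(\ad_X)Y$ and $\mu_\m=\cosh(\ad_X)Y$. Thus $\Theta_3$ is odd in $X$, with linear term $df_Y(JX)-B([Y,JY],[X,Y])=0$. Similarly, $\Theta_4$ is even in $X$, vanishes at $X=0$, and has quadratic term $\frac12B(\ad_X^2Y,\nabla f)+\frac12B(\ad_XY,\ad_X\nabla f)=0$. So both are top slot. The construction is compatible with restriction to $J$-invariant Lie triple systems.

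For $\su(2,4)$ with the trace form, put $\eta=\operatorname{diag}(1,1,-1,-1,-1,-1)$. Then $JY=\ir\eta Y$, $[Y,JY]=-2\ir\eta Y^2$, $f(Y)=-\Tr\mu^4$ and $\nu=-4\mu^3$. Expanding~\eqref{eq:Theta} gives
\begin{equation}\label{eq:su}
\Theta_3=-2\ir\Tr(\eta\mu_\h^3),\qquad\Theta_4=-\Tr\mu_\h^4,\qquad\text{where }\mu_\h=[X,P].
\end{equation}

The tangent space of EVII splits under $\Spin(10)$ as $\bc\oplus\bc^{16}\oplus\bc^{10}$. The summand $\bc^{16}$ is the tangent space of EIII, and is the fixed space of an involution in the isotropy group. Restriction to it therefore preserves brackets of invariants. So it is enough to prove that $\{\Theta_3,\Theta_4\}\ne0$ on EIII.

\smallskip
\emph{Invariant top slot fields of rank at most four on EIII.} Let $\Psi$ be the positive part of $C_2$, so that $\g'=\so(2,8)$, and let $H'$ be the isotropy group for $\g'$. In $\h=\so(10)\oplus\ug(1)$ we have
\[
\h_\Psi:=\h_0\oplus\q_\Psi=\so(8)\oplus\so(2)\oplus\ug(1),\qquad U=\br^8\otimes\br^2 .
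\]
The algebra $\h_\Psi$ is the sum of $\h\cap\g'$ and a line in $\h_0$ which centralises $\g'$. Let $\Phi\in\sL$ be $H$-invariant of rank $d\le4$. As a function on $\q$, it is the sum of its parts $\Phi^{(0)},\Phi^{(2)},\Phi^{(4)}$ of degrees $0,2,4$ in $v$.

The flows of the $\ell_\alpha$, $\alpha\in\Psi$, act on $v$ linearly, through $H'$. So for every fixed $v$, the function $(h,e)\mapsto\Phi^{(j)}(e+\Ad_h^{-1}v)$, $h\in H'$, commutes with these $\ell_\alpha$. By Proposition~\ref{p:polar}\eqref{it:pb}, it is a top slot field of rank $d-j$ for $\g'$. If $j\ge2$, it is a polynomial in $\Ad_he$, by Fact~\ref{f:grass}. Averaging then shows that $\Phi^{(j)}$ extends to an $\h_\Psi$-invariant polynomial on $\h$. By assertion~\eqref{it:a} for $\g'$, the part $\Phi^{(0)}$ is integral over the Casimir polynomials of $\h_\Psi$. Casimirs of $\h_\Psi$ and of $\h$, and hence also $\Phi^{(0)}$ and $\|v\|^2$, commute with all $\h_\Psi$-invariant polynomials.

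We compute at points $L\in\q$ orthogonal to the centre of $\h_\Psi$, so multiples of the linear Casimirs may be dropped. At such points
\[
L=\begin{pmatrix}\Lambda&W\\-W^t&0\end{pmatrix}\in\so(10),\qquad \Lambda\in\so(8),\quad W=(w_1,w_2),\quad w_i\in\br^8 .
\]
Put $\xi=\<\Lambda w_1,w_2\>$ and $\Gamma=W^tW$. By the first fundamental theorem for orthogonal groups, there are constants $a_i$ with
\begin{align*}
\Phi^{(2)}&=a_1\xi&&(d=3),\\
\Phi^{(2)}+\Phi^{(4)}&=a_2\|\Lambda W\|^2+a_3\|\Lambda\|^2\|W\|^2+a_4\det\Gamma+a_5\|W\|^4&&(d=4).
\end{align*}
We apply this to $\Theta_3$ and to $\Phi=\Theta_4+\frac12\Tr_{\br^{10}}L^4$, whose second term is a Casimir of $\h$.

\smallskip
\emph{The coefficients.} The space EIII contains a totally geodesic Hermitian subspace of rank two with Lie algebra $\su(2,4)$; see~\cite{Kle}. We take $\ag$ in it, and scale $B$ so that~\eqref{eq:su} holds. The subalgebra $\su(2)\oplus\su(4)$ of its isotropy algebra acts on $\br^{10}=\bc^2\oplus\br^6$ in the standard way. Consider the elements of $\q$ of the form
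\[
L=(A_1,A_2)\in\su(2)\oplus\su(4),\qquad A_2=\begin{pmatrix}A&u\\-u^*&0\end{pmatrix},
\]
where $A_1,A\in\su(2)$ have opposite diagonals. Their eigenvalues $\pm\ir s_1$ and $\pm\ir s$ are arbitrary. On $\br^8=\br^4\oplus\br^4$ we have $\Lambda^2=-s_1^2\oplus-s^2$, and the columns of $W$, which corresponds to $u$, lie in the second summand.

By~\eqref{eq:su}, $\Theta_3^{(2)}$ is a nonzero multiple of $\Tr(Auu^*)$, so $a_1\ne0$. Let $\ir b_1,\dots,\ir b_4$ be the eigenvalues of $A_2$, with $\sum b_j=0$. Then
\[
\Phi=-2s_1^4-\sum_{j=1}^4b_j^4+2s_1^4+\sum_{j=2}^4(b_1+b_j)^4=12\,b_1b_2b_3b_4=12\,|\det u|^2 .
\]
This has no quadratic part in $u$ and is not a function of $\|u\|$. Hence $a_2=a_3=0$ and $a_4\ne0$. At all points of $\q$ orthogonal to the centre of $\h_\Psi$, we conclude that
\[
\{\Theta_3,\Theta_4\}=\{\Theta_3,\Phi\}=a_1a_4\{\xi,\det\Gamma\}.
\]

\smallskip
\emph{The bracket.} Put $j=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\Gamma'=W^t\Lambda^2W$. Up to a constant factor, the off-diagonal block of $\nabla\xi$ is $\Lambda Wj$. So along $\dot L=[\nabla\xi,L]$ we have $\dot W=\Lambda'W-\Lambda^2Wj$ for some $\Lambda'\in\so(8)$. Therefore $\dot\Gamma=[j,\Gamma']$, and the derivative of $\det\Gamma$ is $\Tr(j[\Gamma,\Gamma'])$. Take $\Lambda$ as above with $s_1^2\ne s^2$. Let $w_1,w_2$ be a generic basis of a plane spanned by two eigenvectors of $\Lambda^2$ with different eigenvalues. Then $[\Gamma,\Gamma']\ne0$, and so $\{\Theta_3,\Theta_4\}\ne0$. This completes the proof of Theorem~\ref{t:sol}. \qed

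\begin{thebibliography}{MNN}

\bibitem[DN]{DN} O.~Dearricott, Y.~Nikolayevsky, \emph{Killing tensors on projective spaces}, arXiv:2607.05819.

\bibitem[East]{East} M.~Eastwood, \emph{Killing tensors on complex projective space}, arXiv:2309.00589.

\bibitem[EL]{EL} M.~Eastwood, T.~Leistner, \emph{Prolongation and Killing two-tensors}, arXiv:2604.17855.

\bibitem[Hel]{Hel} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem[Jen]{Jen} T.~Jentsch, \emph{Killing tensors and moment-image normalization for classical and exceptional symmetric spaces}, arXiv:2612.11397.

\bibitem[Kle]{Kle} S.~Klein, \emph{Totally geodesic submanifolds of the exceptional Riemannian symmetric spaces of rank 2}, Osaka J. Math. \textbf{47} (2010), 1077--1157.

\bibitem[Kna]{Kna} A.~W.~Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

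\bibitem[Kno]{Kno} F.~Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. \textbf{116} (1994), 309--328.

\bibitem[KR]{KR} B.~Kostant, S.~Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. \textbf{93} (1971), 753--809.

\bibitem[MNN]{MNN} V.~Matveev, A.~K.~Nguyen, Y.~Nikolayevsky, \emph{Killing tensor fields on symmetric spaces}, arXiv:2612.30047.

\bibitem[MN1]{MN1} V.~Matveev, Y.~Nikolayevsky, \emph{Quadratic Killing tensors on symmetric spaces which are not generated by Killing vector fields}, C. R. Math. \textbf{362} (2024), 1043--1049.

\bibitem[MN2]{MN2} V.~Matveev, Y.~Nikolayevsky, \emph{On Killing tensors on Riemannian symmetric spaces}, arXiv:2604.27950.

\bibitem[NN1]{NN1} A.~K.~Nguyen, Y.~Nikolayevsky, \emph{Quadratic Killing tensors on some symmetric spaces of higher rank}, arXiv:2607.25075.

\bibitem[NN2]{NN2} A.~K.~Nguyen, Y.~Nikolayevsky, \emph{Quadratic Killing tensor fields on the classical symmetric spaces of types AII, AIII, CI, CII and DIII}, arXiv:2612.26258.

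\bibitem[Nie]{Nie} J.~Nienhaus, \emph{Hidden symmetries of Lie groups}, arXiv:2612.28311.

\bibitem[OP]{OP} M.~A.~Olshanetsky, A.~M.~Perelomov, \emph{Classical integrable finite-dimensional systems related to Lie algebras}, Phys. Rep. \textbf{71} (1981), 313--400.

\bibitem[PX]{PX} D.~Pickrell, E.~Z.~Xia, \emph{Ergodicity of mapping class group actions on representation varieties, I. Closed surfaces}, Comment. Math. Helv. \textbf{77} (2002), 339--362.

\bibitem[Tho]{Tho} G.~Thompson, \emph{Killing tensors in spaces of constant curvature}, J. Math. Phys. \textbf{27} (1986), 2693--2699.

\bibitem[Zig]{Zig} S.~L.~Ziglin, \emph{Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics.~I}, Funct. Anal. Appl. \textbf{16} (1982), 181--189.

\end{thebibliography}

\end{document}
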